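\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\longrightarrow}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Multiplicative bijections]{Multiplicative bijections of semigroups of probability measures on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all bijections that preserve convolution between the semigroups $P(G)$ and $P(H)$ of probability measures on arbitrary locally compact groups. They are not assumed to be affine or continuous. Unless $G$ has exactly two elements, each of them has the form
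$$\varphi(\mu)=\delta_{z(\mu)}*\beta_*(\mu),$$
where $\beta:G\ra H$ is an isomorphism of topological groups and $z$ is a homomorphism from $P(G)$ to the center of $H$. Thus the abstract semigroup $P(G)$ determines $G$ together with its topology, and linearity can be dropped from Kawada's theorem. We also determine the abelian groups whose positive definite functions admit a nonstandard multiplicative bijection.
\end{abstract}

\maketitle

\section{Introduction}

For a locally compact group $G$, let $P(G)$ be the semigroup of Radon probability measures on $G$, with convolution as product. An isomorphism of topological groups $\beta:G\ra H$ induces a multiplicative bijection $\beta_*:P(G)\ra P(H)$ by
$$\beta_*(\mu)(B)=\mu(\beta^{-1}(B)).$$
Such bijections will be called \emph{standard}. Kawada \cite{K} proved that $G$ and $H$ are isomorphic whenever there is an algebra isomorphism of $L^1(G)$ onto $L^1(H)$ preserving positivity in both directions. Wendel \cite{W1,W2}, Johnson \cite{J} and Strichartz \cite{St} obtained the same conclusion for isometric isomorphisms of group algebras and measure algebras. In all these theorems the map is linear.

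For functions under the pointwise product, it has been known since Milgram \cite{Mi} that multiplication alone can determine the underlying space. Marovt \cite{Ma} showed that, for $X$ compact and first countable, every multiplicative bijection of $C(X,[0,1])$ is given by a homeomorphism and a continuous exponent. Araujo \cite{A} found all compact spaces for which this is true, and recovered the space from any semigroup of functions having enough bump functions and quotients. Related results on differentiable functions, with applications to convolution and the Fourier transform on $\mathbb{R}^n$, appear in \cite{MS} and \cite{AAFM}.

When $G$ is abelian, $P(G)$ is also a semigroup of continuous functions, namely the normalized positive definite functions on the dual group. But none of these vanishes at the identity, and their quotients are rarely positive definite, so hypotheses like those of \cite{A} fail. When $G$ is not abelian, $P(G)$ is not even commutative. Its group of units gives $G$ only as an abstract group, and so does not distinguish $\mathbb{R}$ from $\mathbb{Q}_p$, or a group from the same group made discrete.

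In this paper we find all multiplicative bijections $P(G)\ra P(H)$, for all locally compact groups. With the exception of the group of order two, they are standard up to translations by central elements (see Theorem~\ref{main}). The main point is that divisibility in $P(G)$ determines the convex hull of two principal right ideals. This recovers enough of the affine structure to apply the fundamental theorem of projective geometry.

\smallskip

All groups are locally compact and Hausdorff, with identity $e$; no countability is assumed. We write $M(G)$ for the Banach algebra of finite real Radon measures, and $M_+(G)$ for its positive cone. Convolution is denoted by juxtaposition, and $x\in G$ is identified with the point mass $\delta_x$. Thus $\mu x$ is a translate of $\mu$, and $2e+x$ is a measure. For $0\neq\lambda\in M_+(G)$ we put $[\lambda]:=\lambda/\|\lambda\|$. Unless otherwise stated, measures converge in the weak$^*$ topology given by $C_0(G)$. For this topology convolution is separately continuous on $M(G)$ and jointly continuous on $P(G)$.

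\smallskip

We finally mention some work on nearby semigroups. Homomorphisms from $P(\mathbb{R})$ into groups were studied by Ruzsa and Sz\'ekely \cite{RS1} and by Mattner \cite{Mat}. Sandomirskiy and Tamuz \cite{ST} proved that the support preserving endomorphisms of the finitely supported probability measures on $\mathbb{N}$, $\mathbb{Z}$ or $\mathbb{Q}$ are exponential tiltings. Here nothing is assumed about supports, and tiltings occur only at an intermediate step. For the monoids of finite subsets of a group containing the identity, the isomorphism problem has recently been solved in \cite{PJL}.

\section{Main results}

Our first theorem gives the general form of the maps under study. We denote the center of $H$ by $Z(H)$.

\begin{thm}\label{main}
Let $G$ and $H$ be locally compact groups, with $|G|\neq2$, and let $\varphi:P(G)\ra P(H)$ be multiplicative and bijective. Then there are a unique isomorphism of topological groups $\beta:G\ra H$ and a unique multiplicative map $z:P(G)\ra Z(H)$ such that
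\begin{equation}\label{form}
\varphi(\mu)=z(\mu)\,\beta_*(\mu)
\end{equation}
for every $\mu\in P(G)$. Conversely, for any such $\beta$ and $z$, the map \eqref{form} is multiplicative, and it is bijective if and only if $x\mapsto z(x)\beta(x)$ is a bijection of $G$ onto $H$.
\end{thm}

\begin{rem}\label{two}
The restriction on $|G|$ is needed. If $|G|=2$, then $P(G)$ is the multiplicative semigroup $[-1,1]$, and $t\mapsto\operatorname{sgn}(t)|t|^p$ is an automorphism for each $p>0$. So the exponents found in \cite{Mi,Ma,A} survive for this group only.
\end{rem}

Let $P_a(G):=\{f\in L^1(G):f\ge0,\ \|f\|_1=1\}$ be the convolution semigroup of probability densities. We obtain Kawada's theorem without linearity.

\begin{cor}\label{kawada}
Let $G$ and $H$ be locally compact groups. Every multiplicative bijection $P_a(G)\ra P_a(H)$ extends to a multiplicative bijection $P(G)\ra P(H)$. The following are equivalent.
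\begin{enumerate}
\item $P_a(G)$ and $P_a(H)$ are isomorphic as abstract semigroups.
\item $P(G)$ and $P(H)$ are isomorphic as abstract semigroups.
\item $G$ and $H$ are isomorphic as topological groups.
\end{enumerate}
\end{cor}

\begin{cor}\label{rigid}
Suppose that $G$ has trivial center, or that $G$ is compact and $|G|\ne2$. Then every multiplicative bijection $P(G)\ra P(H)$ is standard. In particular it is affine, continuous and isometric.
\end{cor}

The next theorem is the counterpart for abelian groups of the characterization in \cite[Theorem 2.2]{A}. Recall that a group is \emph{divisible} if each of its elements has an $n$th root in it for every $n$.

\begin{thm}\label{abelian}
Let $G$ be a locally compact abelian group. There is a nonstandard multiplicative bijection of $P(G)$ if and only if either $|G|=2$, or $G$ is not compact and contains a nontrivial divisible subgroup.
\end{thm}

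By Bochner's theorem these results can be read as statements about functions. Let $\Gamma$ and $\Gamma'$ be locally compact abelian groups, $|\Gamma|\ne2$. Every multiplicative bijection between their semigroups of normalized continuous positive definite functions has the form
$$\varphi(f)(y)=\chi_f(y)\,f(\tau(y)),$$
where $\tau:\Gamma'\ra\Gamma$ is a topological isomorphism and $\chi_f$ is a character depending multiplicatively on $f$. The characters are always trivial if $\Gamma$ is discrete or a torus, but need not be if $\Gamma$ is $\mathbb{R}$ or $\mathbb{Q}_p$.

\begin{rem}
The isomorphism $\beta$ need not be the restriction of $\varphi$ to the point masses. By \cite{RS1} there is a homomorphism $E:P(\mathbb{R})\ra(\mathbb{R},+)$ extending the expectation. Given any additive bijection $\alpha$ of $\mathbb{R}$, possibly discontinuous, take $\beta=\mathrm{id}$ and $z=\alpha\circ E-E$. Then $\varphi(\delta_x)=\delta_{\alpha(x)}$. For nonabelian groups not covered by Corollary~\ref{rigid}, we do not decide when a nontrivial $z$ exists.
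\end{rem}

\section{Auxiliary results and proofs}

From now on $\varphi:P(G)\ra P(H)$ is a multiplicative bijection. Whatever is proved for $\varphi$ applies also to $\varphi^{-1}$. We use the following known facts; for the first two, see \cite[Section 1.2]{H}.

\begin{description}
\item[F1] For $\mu,\nu\in M_+(G)$, the support of $\mu\nu$ is the closure of the product of the supports. The idempotents of $P(G)$ are the normalized Haar measures $m_K$ of the compact subgroups $K$. Hence the units of $P(G)$ are the point masses, $\varphi$ restricts to an isomorphism of abstract groups $\alpha:G\ra H$, and $\varphi(m_K)=m_{\alpha(K)}$.
\item[F2] For $\mu\in P(G)$, the group $\{x:\mu x=\mu\}$ is compact, and contains $\supp\sigma$ whenever $\sigma\in P(G)$ and $\mu\sigma=\mu$. Consequently, if $\nu\in\mu P(G)$ and $\mu\in\nu P(G)$, then $\nu\in\mu G$.
\item[F3] If $\mu_i\to\mu$ and $x_i\mu_i\to\nu$ in $P(G)$, then a subnet of $(x_i)$ converges to some $x$ with $x\mu=\nu$. The same holds on the right. Indeed, if $U$ is open and relatively compact and $\mu(U),\nu(U)>1/2$, then eventually $x_i\in UU^{-1}$.
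\item[F4] An injective map from a nonempty open convex subset of $\mathbb{R}^n$, $n\ge2$, into $\mathbb{R}^n$ that sends segments onto segments is the restriction of a projective transformation (see \cite{Sh,AFM}, or \cite[Theorem 5.7]{AS}).
\end{description}

Measures having a continuous density with respect to left Haar measure are identified with that density. Thus $(\lambda f)(x)=\int f(y^{-1}x)\,d\lambda(y)$, and $\|\lambda f\|_\infty\le\|\lambda\|\,\|f\|_\infty$. Let $\K(G):=P(G)\cap C_c(G)$. This set contains a net converging to $e$, and $\lambda k\in C_0(G)$ for $\lambda\in M(G)$ and $k\in\K(G)$.

For a nonempty set $\LL\subset P(G)$, let $\LL^\sharp$ be the set of those $\rho\in P(G)$ such that, for all $a,b\in P(G)$,
$$a\LL\subset bP(G)\quad\Longrightarrow\quad a\rho\in bP(G).$$
The definition uses only the product, so $\varphi(\LL^\sharp)=\varphi(\LL)^\sharp$. On the other hand, $\LL^\sharp$ is a \emph{convex} right ideal containing $\LL$. Also, by compactness of the unit ball of $M(G)$,
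\begin{equation}\label{closed}
\rho_i\in\LL^\sharp,\quad\rho_i\to t\rho,\quad t>0,\quad\rho\in P(G)\qquad\Longrightarrow\qquad\rho\in\LL^\sharp.
\end{equation}

Everything else rests on the next lemma. Its proof writes a separating measure as a quotient of positive ones; on abelian groups such quotients were studied in \cite{RS2}.

\begin{lem}\label{sep}
Suppose that $\LL\subset P(G)\cap C_0(G)$ is nonempty and $\rho\in\LL^\sharp\cap C_0(G)$. Then $\rho$ is a uniform limit of finite sums $\sum_l\nu_l\sigma_l$, where $\nu_l\in\LL$ and $\sigma_l\in M_+(G)$ has finite support.
\end{lem}

\begin{proof}
These sums form a convex cone invariant under right translations. If $\rho$ is not in its closure, the Hahn--Banach theorem gives $w\in M(G)$ such that $w\nu\ge0$ for every $\nu\in\LL$, and $(w\rho)(e)<0$. It is enough to find $v\in M(G)$ and $b\in M_+(G)$, with $b$ invertible in $M(G)$, such that
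$$v\LL\subset M_+(G),\qquad v\rho\notin M_+(G),\qquad a:=bv\in M_+(G).$$
For then $[a]\LL\subset[b]P(G)$ and $[a]\rho\notin[b]P(G)$, a contradiction.

Suppose that $G$ is not compact. We may assume $\|w\|<1$. Choose $y\in G$ with $\rho(y)<-(w\rho)(e)$, and let $v:=e+yw$. Then $v\LL\subset M_+(G)$ and $(v\rho)(y)<0$. If $yw=w_1-w_2$ is the Jordan decomposition, take $b:=(e-w_2)^{-1}=\sum_{n\ge0}w_2^n$. Then $bv=e+bw_1\ge0$.

Suppose now that $G$ is compact. Notice that $w(G)\ge0$. Let $v:=kw+\delta m_G$, with $k\in\K(G)$ so close to $e$ and $\delta>0$ so small that $(v\rho)(e)<0$. Then $v\LL\subset M_+(G)$, $v$ has a bounded density, and $v(G)>0$. The measure $b:=m_G+\eps e$ is invertible, and $bv=v(G)m_G+\eps v\ge0$ for small $\eps>0$.
\end{proof}

\begin{lem}\label{cone}
Let $k\in\K(G)$.
\begin{enumerate}
\item Given $\mu\in P(G)$ and $k'\in\K(G)$, there is $C>0$ such that $\|k'\sigma\|_\infty\le C\|\mu k\sigma\|_\infty$ for all finitely supported $\sigma\in M_+(G)$.
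\item Let $\rho,\nu_1,\dots,\nu_r\in P(G)$. If $\sum_{l=1}^r\nu_lk\sigma_{l,n}\to\rho k$ uniformly, with finitely supported $\sigma_{l,n}\in M_+(G)$, then $\rho k=\sum_{l=1}^r\nu_lk\sigma_l$ for some $\sigma_l\in M_+(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\mu k$ is continuous, nonnegative and nonzero. So $k'\le\theta\mu k$ for some finitely supported $\theta\in M_+(G)$, and we take $C=\|\theta\|$.

(2) By (1), the functions $k\sigma_{l,n}$ are uniformly bounded. Hence the measures $\sigma_{l,n}$ are uniformly bounded on each compact set. Along a subnet they converge, as functionals on $C_c(G)$, to positive Radon measures $\sigma_l$. Then $k\sigma_{l,n}\to k\sigma_l$ boundedly and uniformly on compact sets, so $\rho k=\sum_l\nu_lk\sigma_l$ pointwise. Integrating, we see that each $\sigma_l$ is finite.
\end{proof}

For $\mu,\nu\in P(G)$ we put
$$\langle\mu,\nu\rangle:=\conv\big(\mu P(G)\cup\nu P(G)\big)=P(G)\cap\big(\mu M_+(G)+\nu M_+(G)\big).$$
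This set is closed in $P(G)$. In particular so is $\mu P(G)$.

\begin{prop}\label{hull}
$\varphi(\langle\mu,\nu\rangle)=\langle\varphi(\mu),\varphi(\nu)\rangle$ for all $\mu,\nu\in P(G)$.
\end{prop}

\begin{proof}
Let $\rho$ be a convex combination of $\mu_1\in\mu P(G)$ and $\nu_1\in\nu P(G)$, and let $k\in\K(H)$. By convexity, $\rho\varphi^{-1}(k)\in\{\mu_1\varphi^{-1}(k),\nu_1\varphi^{-1}(k)\}^\sharp$. Hence $\varphi(\rho)k\in\{\varphi(\mu_1)k,\varphi(\nu_1)k\}^\sharp$. Lemmas~\ref{sep} and \ref{cone} give $\varphi(\rho)k\in\langle\varphi(\mu),\varphi(\nu)\rangle$. Letting $k\to e$ we get one inclusion, and $\varphi^{-1}$ gives the other.
\end{proof}

Although $\varphi$ need not be continuous, the same method allows us to pass to certain limits.

\begin{lem}\label{limit}
Fix $k\in\K(H)$, $\mu\in P(G)$ and $\mu'\in P(H)$. Let $(\nu_i)$ and $(\nu_i')$ be nets in $P(G)$ and $P(H)$ such that $\varphi(\nu_i)k\in\nu_i'kP(H)$ for all $i$, and $\nu_i\to t\mu$ for some $t>0$. Assume that either
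\begin{enumerate}
\item[(a)] $\nu_i'\to\mu'$, and all the $\nu_i'$ are supported in one compact set; or
\item[(b)] $\nu_i'=[\mu'|_{Q_i}]$ for an increasing sequence of compact sets with $\mu'(Q_i)\to1$.
\end{enumerate}
Then $\varphi(\mu)k\in\mu'kP(H)$.
\end{lem}

\begin{proof}
There is $k'\in\K(H)$ with the following property: for each $\eps>0$ we can find $i_0$ and $\lambda\in M_+(H)$, with $\|\lambda\|\le\eps$, such that
$$|\nu_i'k-\mu'k|\le\lambda k'\qquad(i\ge i_0).$$
In case (a), the left side tends uniformly to $0$ and vanishes off a fixed compact set. We take $k'$ strictly positive on that set, and $\lambda=\eps e$. In case (b) we take $k'=k$ and $\lambda=(\mu'(Q_{i_0})^{-1}-1)\mu'+\mu'|_{H\setminus Q_{i_0}}$.

Let $\LL:=\{\nu_i'k:i\ge i_0\}$. Then $\nu_i\varphi^{-1}(k)\in\varphi^{-1}(\LL)^\sharp$ for $i\ge i_0$. By \eqref{closed} the same is true of $\mu\varphi^{-1}(k)$, so $\varphi(\mu)k\in\LL^\sharp$. Lemma~\ref{sep} gives a sum $f=\sum_l\nu_{i_l}'k\sigma_l$, with $i_l\ge i_0$, such that $\|f-\varphi(\mu)k\|_\infty\le\eps$. If $\sigma:=\sum_l\sigma_l$, then by Lemma~\ref{cone}(1)
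$$\|f-\mu'k\sigma\|_\infty\le\|\lambda k'\sigma\|_\infty\le\eps C\|\mu'k\sigma\|_\infty,$$
with $C$ independent of $\eps$. For $\eps C\le1/2$ the last term is at most $2\eps C\|f\|_\infty$. Thus $\varphi(\mu)k$ is a uniform limit of functions $\mu'k\sigma$, and Lemma~\ref{cone}(2) applies.
\end{proof}

We next study supports. Let $n(\mu)\in\mathbb{N}\cup\{\infty\}$ be the number of points in $\supp\mu$. We say that $\nu$ \emph{fits in} $\mu$ if $(\supp\nu)x\subset\supp\mu$ for some $x$. By F1,
\begin{equation}\label{fit}
\text{if $\mu\in\langle\nu,\eta\rangle$ and $\nu$ does not fit in $\mu$, then $\mu\in\eta P(G)$.}
\end{equation}
A nonempty finite set $S$ is \emph{aperiodic} if $Sx=S$ only for $x=e$.

\begin{lem}\label{supports}
\begin{enumerate}
\item If $\supp\mu$ is finite and aperiodic, and $\nu$ fits in $\mu$, then $\varphi(\nu)$ fits in $\varphi(\mu)$.
\item $n(\varphi(\mu))=n(\mu)$ for every $\mu\in P(G)$.
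\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\supp\nu\subset\supp\mu$. Write $\mu=t\nu+(1-t)\eta$, with $t>0$ and $\supp\eta=\supp\mu$. If $\varphi(\nu)$ does not fit in $\varphi(\mu)$, then Proposition~\ref{hull} and \eqref{fit} give $\varphi(\mu)\in\varphi(\eta)P(H)$, that is, $\mu\in\eta P(G)$. By aperiodicity $\mu=\eta$. Hence $\nu=\mu$, which is absurd.

(2) By symmetry, it suffices to prove that $n(\mu)=r<\infty$ implies $n(\varphi(\mu))\le r$. We use induction on $r$, the case $r=1$ being F1. Let $S:=\supp\mu$, $K:=\{x:Sx=S\}$ and $\mu':=\varphi(\mu)$.

If $K\neq\{e\}$, then $\mu m_K=\mu_0m_K$ for some $\mu_0$ with $n(\mu_0)=r/|K|$. So $n(\mu')\le n(\varphi(\mu_0)m_{\alpha(K)})\le r$. (Compare \cite[Lemma 4.5]{PJL}.)

Suppose that $K=\{e\}$ and $n(\mu')>r$. There is a Borel set $B$ such that $\nu':=[\mu'|_B]$ satisfies $n(\nu')\ge r$ and $\mu'$ does not fit in $\nu'$. Indeed, if $\supp\mu'$ is discrete, let $B$ consist of $r$ of its points. Otherwise fix distinct $y_1,y_2\in\supp\mu'$, and let $B$ be an open neighborhood of a nonisolated point of $\supp\mu'$, so small that $y_1y_2^{-1}\notin\overline B\,\overline B^{-1}$.

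Write $\mu'=t\nu'+(1-t)\eta'$ with $t=\mu'(B)/2$, so that $\supp\eta'=\supp\mu'$. Let $\nu:=\varphi^{-1}(\nu')$ and $\eta:=\varphi^{-1}(\eta')$. Then $\mu\in\langle\nu,\eta\rangle$, and $n(\nu),n(\eta)\ge r$ by the induction hypothesis. If $\nu$ did fit in $\mu$, its support would be a right translate of $S$, and by (1) $\mu'$ would fit in $\nu'$. So $\nu$ does not fit in $\mu$, and $\mu=\eta\sigma$ for some $\sigma\in P(G)$. Since $n(\eta)\ge r$ and $S$ is aperiodic, $\sigma$ is a point mass. Thus $\eta'=\mu'y$ for some $y\in H$, and
$$\mu'=t\nu'+(1-t)\mu'y=\nu'\sum_{j\ge0}t(1-t)^jy^j.$$
Therefore $\mu\in\nu P(G)$, and $\nu$ fits in $\mu$, a contradiction.
\end{proof}

\begin{prop}\label{finite}
Let $|G|\ge4$. There is an isomorphism of abstract groups $\beta:G\ra H$ such that $\varphi(\mu)\in\beta_*(\mu)H$ whenever $\supp\mu$ is a finite proper subset of $G$.
\end{prop}

\begin{proof}
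Every finite proper subset $F$ of $G$ lies in an aperiodic set with at least three points. If $G$ is finite, take the complement of a point. If $G$ is infinite, enlarge $F$ so that $|F|\ge2$, and add a point outside $FF^{-1}F$.

Let $S$ be such an aperiodic set. Write $\Delta(S)$ for the simplex of probability measures on $S$, and $\Delta^\circ(S)$ for its relative interior. Let $\mu_0$ be the uniform measure on $S$, and $S':=\supp\varphi(\mu_0)$. By Lemma~\ref{supports}(2), $|S'|=|S|$. Also $S'$ is aperiodic: if $S'\alpha(K)=S'$ for a finite subgroup $K$, then $n(\mu_0m_K)=|S|$, so $SK=S$ and $K=\{e\}$.

By Lemma~\ref{supports}, for each $\mu\in\Delta^\circ(S)$ there is a unique right translate $\Phi(\mu)$ of $\varphi(\mu)$ in $\Delta^\circ(S')$. The same construction for $\varphi^{-1}$ shows that $\Phi:\Delta^\circ(S)\ra\Delta^\circ(S')$ is bijective. For $\mu,\nu\in\Delta^\circ(S)$, aperiodicity gives $\langle\mu,\nu\rangle\cap\Delta(S)=\conv\{\mu,\nu\}$, and likewise for $S'$. So $\Phi$ sends segments onto segments, by Proposition~\ref{hull}. By F4 it is projective. Since it maps an open simplex onto an open simplex,
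$$\Phi(\mu)=\Big[\sum_{x\in S}c_x\,\mu(\{x\})\,\pi(x)\Big]$$
for some bijection $\pi:S\ra S'$ and numbers $c_x>0$. We extend $\Phi$ to $\Delta(S)$ by this formula.

Let us see that $\varphi(\nu)\in\Phi(\nu)H$ also for $\nu$ in the boundary of $\Delta(S)$. Consider the finite sets $E:=\nu G\cap\Delta(S)$ and $E':=\varphi(\nu)H\cap\Delta(S')$. We have
\begin{align*}
\langle\mu_0,\nu\rangle\cap\Delta(S)&=\conv(\{\mu_0\}\cup E),\\
\langle\varphi(\mu_0),\varphi(\nu)\rangle\cap\Delta(S')&=\conv(\{\Phi(\mu_0)\}\cup E').
\end{align*}
The parts of these polytopes lying in the open simplices are dense in them, and correspond under $\Phi$. So $\Phi$ maps the first polytope onto the second. The Euclidean norm attains its maximum on the first at $\nu$, so $\nu$ is a vertex. Hence $\Phi(\nu)$ is a vertex of the second, and $\Phi(\nu)\in E'$, as required.

Take distinct $x,y\in S$, and let $g=xy^{-1}$. For every $s>0$ we now know that $\varphi([e+sg])$ is a right translate of $[e+s\,c(g)\beta(g)]$, where
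$$\beta(g):=\pi(x)\pi(y)^{-1},\qquad c(g):=c_x/c_y.$$
For small $s$ this is the unique right translate having its largest atom at $e$. Therefore $\beta(g)$ and $c(g)$ depend only on $g$, and not on $S,x,y$. Put $\beta(e):=e$ and $c(e):=1$. Taking $S\supset\{e,h,gh\}$, we see that $\beta$ and $c$ are homomorphisms. The map obtained in the same way from $\varphi^{-1}$ is inverse to $\beta$. Moreover
\begin{equation}\label{tilt}
\varphi(\mu)\in\Big[\sum_xc(x)\,\mu(\{x\})\,\beta(x)\Big]H
\end{equation}
whenever $\supp\mu$ is finite and different from $G$.

It remains to prove that $c\equiv1$. Otherwise there is $g$, necessarily of infinite order, with $q:=1/c(g)<1$. Let $\gamma:=[\sum_{j\ge0}q^jg^j]$. For each $N$ we have $\gamma\in[\sum_{j<N}q^jg^j]P(G)$, so by \eqref{tilt}
$$\varphi(\gamma)\in\Big(\frac1N\sum_{j<N}\beta(g)^j\Big)P(H).$$
Hence $\|\beta(g)\varphi(\gamma)-\varphi(\gamma)\|\le2/N$ for all $N$. It follows that $\gamma$ is fixed by left translation by $\alpha^{-1}(\beta(g))\ne e$. This is impossible, because $\gamma$ has a unique largest atom.
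\end{proof}

We will use twice the following observation. If $u\in P(G)$ is invertible in $M(G)$ and $h,x\in G$, then
\begin{equation}\label{comm}
uh[2e+x]\in u[2e+x]G\quad\Longrightarrow\quad hx=xh.
\end{equation}
Indeed, cancelling $u$ shows that $[2e+hxh^{-1}]$ is a right translate of $[2e+x]$, and both have their largest atom at $e$. Notice that $u$ is invertible whenever $u(\{e\})>1/2$.

\begin{prop}\label{all}
Let $|G|\ge4$. Then $\beta$ is a homeomorphism, and $\varphi(\mu)\in\beta_*(\mu)H$ for every $\mu\in P(G)$.
\end{prop}

\begin{proof}
For the second assertion it suffices to prove that
\begin{equation}\label{div}
\varphi(\mu)\in\beta_*(\mu)P(H)
\end{equation}
for every $\mu$, and then use the same statement for $\varphi^{-1}$ together with F2.

Suppose first that $G$ is infinite. Let $\mu\in P(G)$ and $\nu'\in P(H)$ have finite support. Applying Proposition~\ref{finite} to $\nu:=\beta^{-1}_*(\nu')$ and to $\mu\nu$, we get $\varphi(\mu)\nu'\in\beta_*(\mu)\nu'H$. Such measures $\nu'$ are dense in $P(H)$, so by F3
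\begin{equation}\label{withk}
\varphi(\mu)k\in\beta_*(\mu)kP(H)\qquad(k\in\K(H)).
\end{equation}
The same holds for $\varphi^{-1}$ and $\beta^{-1}$.

Let $x_i\to e$ in $G$, and fix $g\ne e$. Pass to any subnet such that $\beta(gx_i)$ converges to some $y\in H\cup\{\infty\}$. Then $[2e+\beta(gx_i)]$ converges to a positive multiple of $\rho$, where $\rho:=[2e+y]$ if $y\in H$, and $\rho:=e$ otherwise. Apply Lemma~\ref{limit}(a) to $\varphi^{-1}$ and to tails of the nets $[2e+\beta(gx_i)]$ and $[2e+gx_i]$. Letting $k\to e$, we obtain $\varphi^{-1}(\rho)\in[2e+g]P(G)$. So $\rho$ is not a unit, $y\in H\setminus\{e\}$, and
$$[2e+\beta^{-1}(y)]=[2e+g]\sigma$$
for some $\sigma\in P(G)$. Comparing the masses at $e$ gives $\sigma=e$, whence $y=\beta(g)$. We conclude that $\beta(x_i)\to e$. Thus $\beta$ is continuous, and so is $\beta^{-1}$ by symmetry.

Now Lemma~\ref{limit}(a) extends \eqref{withk} to all compactly supported $\mu$, and Lemma~\ref{limit}(b) then extends it to all $\mu$. Letting $k\to e$ gives \eqref{div}.

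Suppose next that $G$ is finite, and identify $H$ with $G$ by means of $\beta$. Let $u=[e+sg]$ with $0\le s<1$, and write $\varphi(u)=uh$. Then $h$ is central. This is clear if $G$ is abelian. Otherwise $|G|\ge6$, Proposition~\ref{finite} applies to every $u[2e+x]$, and we can use \eqref{comm}. Consequently \eqref{div} holds for all products $u_1\cdots u_r\nu$, where the $u_j$ are of the above form and $\supp\nu\neq G$.

These products are dense in $P(G)$. Indeed, following the ray from $m_G$ through $\mu\ne m_G$ up to a boundary point $\nu$ of the simplex, we get $\mu=\exp(t(m_G-e))\,\nu$ for some $t\ge0$, and
$$\exp(t(m_G-e))=\lim_{n\to\infty}\Big(\prod_{g\in G}\Big[e+\frac{t}{n|G|}\,g\Big]\Big)^n.$$
So \eqref{div} follows from Lemma~\ref{limit}(a) with $k=e$.
\end{proof}

Composing with $\beta_*^{-1}$, we are left with automorphisms that move each measure by a right translation. In the next two propositions $Z$ denotes the center of $G$.

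\begin{prop}\label{central}
Let $|G|\ge4$, and let $\varphi$ be an automorphism of $P(G)$ such that $\varphi(\mu)\in\mu G$ for every $\mu$. Then $\varphi(\mu)\in Z\mu$ for every $\mu$.
\end{prop}

\begin{proof}
By \eqref{comm}, the conclusion holds if $\mu$ is invertible in $M(G)$. Also $\varphi(m_K)=m_K$ for every compact subgroup $K$, by F1. Proposition~\ref{all} for the opposite group gives an automorphism $\beta'$ with $\varphi(\mu)\in G\beta'_*(\mu)$ for all $\mu$. Testing on $[2e+g]$ shows that $\beta'$ is the identity. Hence
$$\varphi(\mu)\in G\mu\cap\mu G\qquad(\mu\in P(G)).$$

Suppose first that $G$ is discrete. Fix $\mu$. We have $\varphi(\mu)\nu\in\mu\nu G$ for every $\nu$. So, for a finite set $F\ni e$, the simplex $\Delta(F)$ is covered by countably many affine sets $\{\nu:\varphi(\mu)\nu=\mu\nu y\}$, and one of them must contain it. Only finitely many $y$ satisfy $\varphi(\mu)=\mu y$, so one $y$ serves for all $F$. Thus $\varphi(\mu)=\mu y$, and $\mu yg=\mu gy$ for all $g\in G$. It follows that $\mu hgy=\mu yhg=\mu hyg$ for all $g,h$. Therefore every commutator $gyg^{-1}y^{-1}$ lies in the finite normal subgroup
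$$N(\mu):=\{x\in G:\mu hx=\mu h\text{ for all }h\in G\}.$$
If $N(\mu)$ is trivial, then $y\in Z$. In general, put $N:=N(\mu)$ and write $\mu=\mu_0m_N$, with $\mu_0$ carried by a transversal of $N$. Then $N(\mu_0)\subset N$, and no element of $N\setminus\{e\}$ fixes $\mu_0$. So $N(\mu_0)$ is trivial, and $\varphi(\mu)=\varphi(\mu_0)m_N\in Z\mu$.

\smallskip

Suppose now that $G$ is not discrete. Let $X(\mu)$ be the nonempty compact set $\{x\in G:x\mu=\varphi(\mu)\}$.

\smallskip

{\bf Claim.} {\em If $\mu\in P_a(G)$ and $t_1,\dots,t_r$ are distinct points of $\supp\mu$, then there are $x\in X(\mu)$ and $y\in G$ such that $xt_i=t_iy$ for all $i$.}

\smallskip

The idea is to mark the points $t_i$ by oscillations that are annihilated by a measure close to $e$. Let $v\in\ell^1(\mathbb{Z})$ and $\theta\in P(\mathbb{Z})$ have Fourier transforms
$$\max\{0,\tfrac12-\cos s\}\quad\text{and}\quad\max\{0,1-3|s|/\pi\}\qquad(|s|\le\pi),$$
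respectively. Put $d:=\|v\|$ and $\nu:=[2d\,\delta_0+|v|]$. Take a net $g_j\to e$ with $g_j\neq e$, and let $v_j,\theta_j,\nu_j$ be the images of $v,\theta,\nu$ under $n\mapsto g_j^n$. Then each $\nu_j$ is invertible, and
$$\theta_j\to e,\qquad\nu_j\to e,\qquad v_j\theta_j=0,\qquad|v_j|\le3d\,\nu_j.$$
Also $v_j(\{e\})\ge1/2$, since this number is the mean of the Fourier transform of $v$ over a nontrivial closed subgroup of the circle.

For each $j$ and each compact set $U$ there is $\eta\in M(G)$ with $|\eta|=\mu|_U$ and $\|\eta v_j\|\ge\mu(U)/4$. To see this, take a neighborhood $V$ of $e$ with $|v_j|(V\setminus\{e\})\le1/4$. Partition $U$ into finitely many Borel sets $B_l$ with $B_l^{-1}B_l\subset V$, and let $\eta:=\sum_ls_l\,\mu|_{B_l}$ with $s_l=\pm1$. The average of $\sum_ls_l(\eta v_j)(B_l)$ over all choices of signs is
$$\sum_l(\mu|_{B_l}v_j)(B_l)\ge\big(\tfrac12-\tfrac14\big)\mu(U),$$
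so some choice works.

Fix distinct $a_1,\dots,a_r\in(0,1)$. Let $U_i$ be pairwise disjoint compact neighborhoods of the $t_i$, and $\eps:=\min_i\mu(U_i)/(12d)$. Rescaling the measures just constructed, we get $\eta_{ij}$ with $3d\,|\eta_{ij}|\le\mu|_{U_i}$ and $\|\eta_{ij}v_j\|=\eps a_i$. Put
$$\omega_j:=\sum_i\eta_{ij}v_j,\qquad\rho_j:=\mu\nu_j+\omega_j.$$
We have $|\eta_{ij}v_j|\le\mu|_{U_i}\nu_j$, and the right side tends to $\mu|_{U_i}$ in norm. So, along a subnet, $|\omega_j|$ converges to a measure $\lambda$ carried by $\bigcup_iU_i$, with $\lambda(U_i)=\eps a_i$. Moreover $0\le\rho_j\le2\mu\nu_j$ and $\rho_j\theta_j=\mu\nu_j\theta_j$. Hence $\rho_j\in P(G)$, all cluster points of $(\rho_j)$ lie in $P(G)$, and $\rho_j\to\mu$.

Write $\varphi(\nu_j)=z_j\nu_j$ with $z_j\in Z$, and choose $x_j,y_j\in G$ such that
$$z_j^{-1}\varphi(\rho_j)=x_j\rho_j=\rho_jy_j.$$
Applying $\varphi$ to $\rho_j\theta_j=\mu\nu_j\theta_j$, and using $\varphi(\theta_j)\in\theta_jG$, we obtain
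$$x_j\mu\nu_j\theta_j=\varphi(\mu)\nu_j\theta_j.$$
By F3 we may assume that $x_j\to x\in X(\mu)$, and then that $y_j\to y$ with $\mu y=\varphi(\mu)$. Since $\mu$ is absolutely continuous, both $x_j\mu\nu_j$ and $\mu\nu_jy_j$ tend to $\varphi(\mu)$ in norm. Therefore $\|x_j\omega_j-\omega_jy_j\|\to0$. Taking absolute values and limits, we get $x\lambda=\lambda y$.

Now let the $U_i$ shrink to the points $t_i$. Then $\lambda/\eps\to\sum_ia_it_i$, while $x$ and $y$ remain in fixed compact sets. In the limit $x\sum_ia_it_i=(\sum_ia_it_i)y$ for some $x\in X(\mu)$ and $y\in G$. As the $a_i$ are distinct, the claim follows.

\smallskip

Let $\mu\in P_a(G)$ and $t\in\supp\mu$. Given a finite set $F\subset G$, choose $u\in P(G)$ with $u(\{e\})>1/2$ and $F\subset\supp u$. By the claim for $\mu u$ and the points of $\{t\}\cup tF$, some element of $X(\mu u)$ commutes with each element of $tFt^{-1}$. Since $u$ is invertible, $X(\mu u)=zX(\mu)$ for some $z\in Z$. So $X(\mu)$ meets the centralizer of every finite set, and by compactness it meets $Z$.

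Finally, for arbitrary $\mu\in P(G)$ and $k\in\K(G)$, we apply this to $k$ and $\mu k$, and get $\varphi(\mu)k\in Z\mu k$. It remains to let $k\to e$ and use F3.
\end{proof}

The central element given by Proposition~\ref{central} is not unique when $\mu$ is invariant under a nontrivial compact central subgroup. We have to show that a multiplicative choice is possible.

\begin{prop}\label{choice}
In the situation of Proposition~\ref{central}, there is a unique multiplicative map $z:P(G)\ra Z$ such that $\varphi(\mu)=z(\mu)\mu$ for every $\mu$.
\end{prop}

\begin{proof}
Put
$$D(\mu):=\{x\in Z:\varphi(\mu)=x\mu\},\qquad C(\mu):=\{x\in Z:x\mu=\mu\}.$$
Then $D(\mu)$ is a coset of the compact group $C(\mu)$, $D(\mu)D(\nu)\subset D(\mu\nu)$, and $e\in D(m_K)$. We call $\rho\in P(G)$ a \emph{lift} of $\tau\in P(G)$ if $\rho\,m_{C(\tau)}=\tau$. In that case $D(\rho)\subset D(\tau)$. The lifts of $\tau$ form a convex set, which contains
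\begin{equation}\label{lift}
\tau+(e-c)\,\tau|_U\qquad(c\in C(\tau),\ U\text{ open}).
\end{equation}

\smallskip

{\bf Claim.} {\em For each $\tau$, exactly one element $z(\tau)$ belongs to $D(\rho)$ for all lifts $\rho$ of $\tau$.}

\smallskip

Write $C:=C(\tau)$, and fix a nontrivial character $\chi$ of $C$. The complex measure $p=p_\chi:=\overline\chi\,m_C$ is a central idempotent, and $cp=\chi(c)p$ for $c\in C$. Let $A$ be the real algebra $M(G)p$. For $u\in A$, put $\widetilde u:=u$ if $\chi$ is real, and $\widetilde u:=u+\overline u$ otherwise. Then $\widetilde u$ is real, $\widetilde up=u$, $\widetilde um_C=0$, and $|u|$ is $C$-invariant.

For each nonzero $u\in A$, some lift $\rho$ of $\tau$ satisfies $u\rho\ne0$. It is enough to take $\chi(c)\ne1$ in \eqref{lift}, and $U$ a small neighborhood of a point of $\supp\tau$. By convexity, finitely many such conditions can be met by a single lift, even for different characters.

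Let $\mathcal E:=\{\rho\in P(G):C(\rho m_C)=C,\ \rho p\ne0\}$. For $\rho\in\mathcal E$ we have $C(\rho)\subset\ker\chi$, so $D(\rho)$ determines an element $\kappa(\rho)=\kappa_\chi(\rho)$ of $Z/\ker\chi$. We will prove that \emph{$\kappa$ is constant on the lifts of $\tau$ that lie in $\mathcal E$}.

Given finitely many elements $u\in A$, choose a $C$-invariant $\sigma\in P(G)$, with $\sigma(C)>1/2$, that dominates a positive multiple of each $|u|$. For small $\delta>0$, the measures $a_u:=\sigma+\delta\widetilde u$ belong to $P(G)$, and
$$a_u\rho=\sigma\rho m_C+\delta\,\widetilde{u\rho}.$$
Note that $\sigma$ is invertible in $M(G)m_C$. So, if $\rho\in\mathcal E$ and $u\rho\ne0$, then $a_u$ and $a_u\rho$ lie in $\mathcal E$, and $\kappa(a_u\rho)=\kappa(a_u)\kappa(\rho)$.

Let $\rho,\rho'\in\mathcal E$ satisfy $\rho m_C=\rho'm_C$. Each of the following conditions implies $\kappa(\rho)=\kappa(\rho')$.
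\begin{enumerate}
\item[(i)] $u\rho=u\rho'\neq0$ for some $u\in A$.
\item[(ii)] There are $u,u',v\in A$ with $uv=u$, $u'v=0$, $u\rho\ne0$ and $u'\rho'\ne0$.
\item[(iii)] $\chi$ has finite order $n$, and $A$ is isomorphic to $\mathbb{C}$ or to the quaternions.
\end{enumerate}
In case (i), $a_u\rho=a_u\rho'$. In case (ii), choose $\sigma$ for $p$, $v$ and $p-v$. For small $\delta$,
$$\rho'':=\sigma\rho m_C+\delta\big(v\rho+(p-v)\rho'\big)^{\sim}$$
is a probability measure, with $u\rho''=ua_p\rho$ and $u'\rho''=u'a_p\rho'$. So (i) gives $\kappa(a_p\rho)=\kappa(\rho'')=\kappa(a_p\rho')$. In case (iii), $\rho'p=w^n\rho$ for some $w\in A$. Then $a_w^n\rho=a_p^n\rho'$. Since $a_w$ and $a_p$ are lifts of $\sigma$, the quotient $\kappa(a_w)\kappa(a_p)^{-1}$ lies in $C/\ker\chi$, which has order $n$. Again $\kappa(\rho)=\kappa(\rho')$.

For $g\in G$ and real $h\in\ell^1(\mathbb{Z})$, write $h(g):=\sum_nh_ng^n$. For $0\neq f\in A$, let $\Sigma_g(f)$ be the set of common zeros, on the circle, of the Fourier transforms of those $h$ with $h(g)f=0$. It is invariant under complex conjugation, and nonempty by Wiener's theorem. We distinguish three cases.

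Suppose that, for some $g$, $\Sigma_g(p)$ is not of the form $\{\zeta,\overline\zeta\}$. Given a lift $\rho\in\mathcal E$, take $\zeta\in\Sigma_g(\rho p)$ and $\zeta'\in\Sigma_g(p)\setminus\{\zeta,\overline\zeta\}$. There are real $h,h',h''\in\ell^1(\mathbb{Z})$ with $\widehat h(\zeta)\ne0$, $\widehat{h'}(\zeta')\ne0$, $hh''=h$ and $h'h''=0$. Put $u=h(g)p$, $u'=h'(g)p$ and $v=h''(g)p$. Then $u'\ne0$, and by (ii) $\kappa(\rho)=\kappa(\rho')$ for every lift $\rho'$ with $u'\rho'\ne0$. Any two lifts in $\mathcal E$ can be compared in this way with the same $\rho'$.

Suppose that $G\ne C$, and that each $\Sigma_g(p)$ has the form $\{\zeta,\overline\zeta\}$. Finite sets are sets of spectral synthesis \cite[Section 7.2]{R}, so $(g+g^{-1})p$ is always a real multiple of $p$. For $g\notin C$, comparing supports gives $g^2p=-p$; in particular $g^2\in C$. Replacing $g$ by $gc$, with $c\in C$, we see that $\chi$ has order two. Also $gp$ and $g'p$ anticommute whenever $g,g',gg'\notin C$. No invertible element can anticommute with all of $gp$, $g'p$ and $gg'p$. So $|G/C|$ is $2$ or $4$, and (iii) holds.

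Suppose finally that $G=C$, so that $\tau=m_G$. If the only characters are $1,\chi,\overline\chi,\chi^2$, then $\chi$ has order four, because $|G|\ge4$, and (iii) holds. Otherwise $\chi=\psi\psi'$ with $\psi,\psi'\notin\{1,\chi,\overline\chi\}$. Take $\sigma=m_G$ and $\delta=1/6$, and for $\rho\in\mathcal E$ let
$$\rho_1:=m_G+\delta\big(\widetilde{\rho p}+\widetilde{p_\psi}+\widetilde{p_{\psi'}}\big),$$
each tilde referring to the corresponding character. By (i), $\kappa_\psi(\rho_1)$ and $\kappa_{\psi'}(\rho_1)$ do not depend on $\rho$. Hence neither does $\kappa_\chi(\rho_1)$, which by (i) equals $\kappa_\chi(a_p)\kappa_\chi(\rho)$. Constancy is now proved in all cases.

Fix $x_0\in D(\tau)$. We have shown that, for each character $\chi$ of $C$, the number $\chi(x_0^{-1}x)$ is the same for all $x\in D(\rho)$ and all lifts $\rho$ with $\rho p_\chi\ne0$. It depends multiplicatively on $\chi$, because one lift serves for any three characters. By Pontryagin duality it equals $\chi(c)$ for a unique $c\in C$. So $z(\tau):=x_0c$ is the only candidate in the claim. For any lift $\rho$ and $x\in D(\rho)$ we have $z(\tau)\rho p_\chi=x\rho p_\chi$ for all $\chi$, and hence $z(\tau)\rho=x\rho$. This proves the claim.

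\smallskip

If $K\subset Z$ is a compact subgroup, every lift of $\mu$ is a lift of $\mu m_K$. Hence $z(\mu m_K)=z(\mu)$. To prove that $z(\mu\nu)=z(\mu)z(\nu)$, we may therefore assume that $\mu$ and $\nu$ are invariant under $C:=C(\mu\nu)$. Let $c:=z(\mu)z(\nu)z(\mu\nu)^{-1}\in C$, and for open sets $U,V$ let
$$\mu_0:=\mu+(e-c)\mu|_U,\qquad\nu_0:=\nu+(e-c)\nu|_V.$$
The map $z$ takes the same values at $\mu_0,\nu_0,\mu_0\nu_0$ as at $\mu,\nu,\mu\nu$. So $c$ fixes $\mu_0\nu_0$, which means that $(e-c)^3\mu|_U\,\nu|_V=0$. Normalizing, and shrinking $U$ and $V$ to points of the supports, we get $(e-c)^3=0$. Applying the characters of $C$ gives $c=e$.

Finally, let $z'$ be any multiplicative choice. It sends idempotents to $e$, so $z'(\tau)=z'(\rho)\in D(\rho)$ for all lifts $\rho$ of $\tau$. By the claim, $z'=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $|G|\ge4$, the existence of $\beta$ and $z$ follows from Propositions~\ref{all}, \ref{central} and \ref{choice}. The case $|G|=1$ is trivial.

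Let $|G|=3$. Then $|H|=3$, and both semigroups can be identified with the triangle $T\subset\mathbb{C}$ whose vertices are the cube roots of unity. The map $\varphi$ fixes $0$, and by Lemma~\ref{supports}(2) it preserves the boundary of $T$. It extends to an automorphism of $\mathbb{C}^\times$, the group of fractions of $T\setminus\{0\}$. Now $|w|<1$ if and only if for every $w'\in\mathbb{C}^\times$ there is $n\ge1$ with $w^nw'\in T$. So $\varphi$ preserves the order of moduli, and $|\varphi(w)|=|w|^p$ for some $p>0$ (see \cite[Lemma 3.1]{A}). The least modulus on the boundary is $1/2$, so $p=1$.

For $0\le s\le\pi/3$, the cubes of the boundary points of modulus $r=1/(2\cos s)$ are $-r^3\exp(\pm3is)$. Taking quotients and using injectivity, we get $\varphi(\zeta)\in\{\zeta,\overline\zeta\}$ for $\zeta=\exp(6is)$, that is, on the whole circle. A group is not the union of two proper subgroups. So, after composing if necessary with complex conjugation, which is standard, $\varphi$ is the identity on the circle. For $1/2<r<1$, the rotation by $\varphi(r)/r$ then preserves $T\cap\{|w|=r\}$, so it is a cube root of unity. These $r$ generate the divisible group $(0,\infty)$. Hence $\varphi(r)=r$ for all $r>0$, and $\varphi$ is the identity.

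As for uniqueness, $[2e+\beta(g)]$ is the translate of $\varphi([2e+g])$ having its largest atom at $e$, and this determines $\beta$. The map $z$ is unique by Proposition~\ref{choice} if $|G|\ge4$. It is trivial whenever $G$ is compact, since $z(\mu)z(m_G)=z(m_G)$.

For the converse we may assume that $G=H$ and $\beta=\mathrm{id}$. The map \eqref{form} is clearly multiplicative. If it is bijective, so is its restriction $\alpha(x)=z(x)x$ to the units. Suppose that $\alpha$ is bijective, so that it maps $Z(G)$ onto itself. Given $\nu$, take a central $c$ with $\alpha(c)=z(\nu)^{-1}$; then $\varphi(c\nu)=\nu$. If $\varphi(\mu)=\varphi(\nu)$, then $\nu=c\mu$ with $c=z(\mu)z(\nu)^{-1}$. Applying $z$ gives $z(c)=c^{-1}$, so $\alpha(c)=e$ and $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{kawada} and \ref{rigid}]
Corollary~\ref{rigid} holds because $z$ is trivial in both cases. In Corollary~\ref{kawada}, (2) implies (3) by Theorem~\ref{main}, or by F1 when $|G|=2$, and clearly (3) implies (1). It remains to extend a multiplicative bijection $\psi:P_a(G)\ra P_a(H)$. We use the centralizer argument of \cite{W2}.

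Since $P_a(G)$ is an ideal of $P(G)$, for $\mu\in P(G)$ and $k,f\in P_a(H)$ we have
$$k\,\psi\big(\mu\psi^{-1}(f)\big)=\psi\big(\psi^{-1}(k)\mu\big)f.$$
Let $k\to e$, and let $\varphi(\mu)$ be a cluster point of $\psi(\psi^{-1}(k)\mu)$ in $M_+(H)$. Then $\psi(\mu\psi^{-1}(f))=\varphi(\mu)f$ for all $f$. This identity determines $\varphi(\mu)$, and shows that it has mass one, that $\varphi$ is multiplicative, and that $\varphi$ extends $\psi$. The same construction for $\psi^{-1}$ gives the inverse of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
By Remark~\ref{two} we may assume $|G|\ne2$. Suppose that there is a nonstandard bijection. Then $G$ is not compact, and there is a nontrivial multiplicative map $z:P(G)\ra G$. We show that the subgroup generated by its range is divisible.

If the Fourier transforms $\widehat\mu$ and $\widehat\nu$ agree on a neighborhood $W$ of the trivial character, take $\theta\in P(G)$ with $\widehat\theta$ supported in $W$. Then $\mu\theta=\nu\theta$, so $z(\mu)=z(\nu)$. Now fix $\mu\in P(G)$ and $n\ge1$. By the local Wiener--L\'evy theorem, there is a complex measure $w$ with $\widehat w=\log\widehat\mu$ near the trivial character, for the principal branch of the logarithm. The real part of $w$ has the same property, so we may take $w$ real. Its Jordan decomposition $w=w_1-w_2$ satisfies $\|w_1\|=\|w_2\|$. Let $a_l:=[\exp(w_l/n)]$. The transforms of $\mu a_2^n$ and $a_1^n$ agree near the trivial character, and hence
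$$z(\mu)=\big(z(a_1)z(a_2)^{-1}\big)^n.$$

Conversely, suppose that $G$ is not compact and has a nontrivial divisible subgroup. Let $V$ be the rational vector space of germs of real functions at the trivial character. Let $L(\mu)\in V$ be the germ of $\log|\widehat\mu|$. Then $L$ is a homomorphism that vanishes on point masses. Take a $\sigma$-compact, noncompact, open subgroup $G_1$ of $G$, and $\mu_1\in P(G)$ with support $G_1$. The function $|\widehat{\mu_1}|$ equals $1$ only on the annihilator of $G_1$, which is not open. So $L(\mu_1)\ne0$.

There is a homomorphism $\mathbb{Q}\ra G$ that does not send $1$ to $e$. Hence there is a homomorphism $\ell:V\ra G$ with $\ell(L(\mu_1))\ne e$. By Theorem~\ref{main}, $\mu\mapsto\ell(L(\mu))\mu$ is a multiplicative bijection, and by the uniqueness asserted there it is not standard.
\end{proof}

\end{document}
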